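\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\FT}{\widehat}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The growth of the multi-frequency Carleson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krause asked how the $L^p$ norm of the Carleson operator with $K$ separated frequencies grows with $K$. We show that the exact order is $\log K$ for $p=2$ and $K^{1/2-1/p}$ for $2<p<\infty$. For $1<p<2$ it is $K^{1/p-1/2}$ times a factor that is unbounded and at most polylogarithmic. The main step is a matrix version of Carleson's theorem with logarithmic dependence on the dimension.
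\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta\subset\R$ be a set of $K$ frequencies at mutual distance at least $1$. The multi-frequency Carleson operator is
\begin{equation}\label{eq:C}
\mc C_\Theta f(x):=\sup_{|\lambda|\le c}\Big|\sum_{\theta\in\Theta}\int_\R m(\xi-\theta-\lambda)\FT f(\xi)e(x\xi)\dd\xi\Big|,
\qquad m:=\phi\1_{(-\infty,0)}.
\end{equation}
Here $e(x)=e^{2\pi ix}$, the constant $0<c\le 1/100$ is fixed, and $\phi$ is a fixed smooth function with $\1_{[-c,c]}\le\phi\le\1_{[-2c,2c]}$. We write $\mc N_p(K)$ for the supremum, over all such $\Theta$, of the norm of $\mc C_\Theta$ on $L^p(\R)$.

This operator arose in the work of Cladek, Henriot, Krause, \L aba, and Pramanik \cite{CHKLP} on a Carleson theorem along the primes; see \cite{FKMS} for recent work on that subject. Combining the entropy method of Bourgain \cite{Bou} with the variational Carleson theorem of Oberlin, Seeger, Tao, Thiele, and Wright \cite{OSTTW}, they proved that
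\[
\mc N_2(K)\lesssim(\log K)^2 .
\]
Krause \cite[Problem 7]{Problems} asked for the correct growth in $K$. He recorded the bounds $\mc N_p(K)\lesssim K^{\max(1/p,1/2)}$ and pointed out that a bound $K^\epsilon$ would give the expected range of $p$ in the application to the primes. For that purpose one may assume that the frequencies are rational with denominators comparable to $K$. Interpolating the known estimates gives $K^{1/2-1/p+\epsilon}$ for $p>2$ and $K^{2/p-1+\epsilon}$ for $p<2$.

\begin{thm}[Growth in the number of frequencies]\label{thm:main}
For $K\ge16$ one has
\begin{gather}
\mc N_2(K)\approx\log K,\label{eq:main2}\\
\mc N_p(K)\approx K^{\frac12-\frac1p}\qquad(2<p<\infty),\label{eq:mainlarge}\\
K^{\frac1p-\frac12}\log\log K\lesssim\mc N_p(K)\lesssim K^{\frac1p-\frac12}(\log K)^6\qquad(1<p<2).\label{eq:mainsmall}
\end{gather}
The lower bounds are attained by rational frequencies with a common prime denominator in $[K,2K]$.
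\end{thm}

Thus the power of $K$ is $|\frac12-\frac1p|$ for every $1<p<\infty$, and the bound $K^\epsilon$ fails whenever $p\ne2$. This is the power that is familiar for a single multiplier with $K$ jumps \cite{CRS}. For $p>2$ the supremum over $\lambda$ costs only a constant, while for $p<2$ it costs an unbounded factor. We do not determine the exact order of that factor. For $L^p$ bounds when the supremum is taken over dilations instead of translations, see \cite{NOT}.

\subsection{A matrix Carleson operator}

Let $S_\lambda$ be the Fourier multiplier with symbol $\1_{(-\infty,\lambda)}$, acting on functions with values in $\C^K$. For a bounded set $E\subset\C^K$ define
\begin{equation}\label{eq:star}
\|E\|_*:=\sup\Big(\sum_j\langle A_ju_j,u_j\rangle\Big)^{1/2}.
\end{equation}
The supremum runs over finite families of vectors $u_j\in E$ and of positive semidefinite matrices $A_j$ with $\sum_jA_j\le\Id$. Set
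\[
\mc Tg(x):=\big\|\{S_\lambda g(x):\lambda\in\R\}\big\|_* .
\]
For $K=1$ this is the Carleson operator. For $K>1$ it allows different frequencies to be chosen in different directions of $\C^K$, and the directions may depend on $x$.

\begin{thm}[Bounds for the matrix Carleson operator]\label{thm:matrix}
For $K\ge2$ and $g\in L^p(\R;\C^K)$ one has
\[
\|\mc Tg\|_2\lesssim\log K\,\|g\|_2,\qquad
\|\mc Tg\|_p\lesssim(\log K)^6\|g\|_p\quad(1<p<2).
\]
\end{thm}

The first bound is sharp, by \eqref{eq:main2}. The same logarithm appears in the matrix Carleson embedding theorem \cite{NPTV}, which concerns averages at a single frequency.

The entropy argument of \cite{CHKLP} passes through the $r$-variation of $\lambda\mapsto S_\lambda g(x)$. For $p=2$ it pays for letting $r$ tend to $2$. For $p<2$ the variational estimate requires $r>p'$, and the argument loses a power of $K$. We instead use the $3$-variation, and only to replace the real line of frequencies by lists of $K^{O(1)}$ frequencies that vary slowly with $x$. Polynomial losses are harmless at that stage. The operator associated to the lists is then estimated directly, with a loss that is logarithmic or polylogarithmic in their length.

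\subsection{Structure of the paper}

Section \ref{sec:star} studies the functional \eqref{eq:star}. In Section \ref{sec:select} we select the lists of frequencies, and in Section \ref{sec:model} we bound the resulting model operator. Theorem \ref{thm:matrix} is proved in Section \ref{sec:matrix}. Section \ref{sec:main} deduces the upper bounds of Theorem \ref{thm:main} and gives the examples.

\subsection{Notation}

Implicit constants may depend on the exponents and on fixed bump functions, but never on $K$ or on the parameters introduced below. We write $|u|$ for the Euclidean norm and $M$ for the uncentered Hardy--Littlewood maximal operator. The interval $aI$ has the center of $I$ and length $a|I|$. We put $S_{-\infty}g=0$ and $S_{+\infty}g=g$, and
\[
\mc V^rg(x):=\sup_{-\infty\le\lambda_0<\dots<\lambda_n\le+\infty}\Big(\sum_j|S_{\lambda_j}g(x)-S_{\lambda_{j-1}}g(x)|^r\Big)^{1/r}.
\]
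The theorems of Carleson and Hunt \cite{Car,Hunt} and of \cite{OSTTW} state that
\begin{equation}\label{eq:OSTTW}
\begin{aligned}
\big\|\sup_\lambda|S_\lambda g|\big\|_q&\lesssim\|g\|_q&&(1<q<\infty),\\
\|\mc V^rg\|_q&\lesssim\|g\|_q&&(r>2,\ r'<q<\infty).
\end{aligned}
\end{equation}
The constants are independent of $K$. Indeed, by Khintchine's and Minkowski's inequalities $\mc V^rg\lesssim\E\,\mc V^r(\sum_i\pm g_i)$ pointwise, and the same holds for the supremum.

\section{The matrix maximal norm}\label{sec:star}

We first record four elementary properties:
\begin{gather}
\|E\|_*\le\sqrt K\sup_{u\in E}|u|,\qquad \|E\|_*^2\le\sum_{u\in E}|u|^2,\label{eq:star1}\\
\|E+E'\|_*\le\|E\|_*+\|E'\|_*,\qquad \|E\cup E'\|_*\le\|E\|_*+\|E'\|_*.\label{eq:star2}
\end{gather}
The first follows by taking traces in $\sum A_j\le\Id$, the second by collecting the terms with the same vector, and the others from Minkowski's inequality. Multiplying the elements of $E$ by scalars of modulus at most one does not increase $\|E\|_*$. By \eqref{eq:OSTTW} and \eqref{eq:star1} we have the crude bound
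\begin{equation}\label{eq:crude}
\|\mc Tg\|_q\lesssim\sqrt K\,\|g\|_q\qquad(1<q<\infty).
\end{equation}

\subsection{A random Rademacher--Menshov inequality}

The usual binary decomposition of a list changes completely when one element is inserted. Random thinning does not have this defect.

\begin{lem}\label{lem:RM}
Let $u_1,\dots,u_n\in\C^K$ with $n\le N$. Retain each index independently with probability $2^{-\ell}$, and let $\mc E_\ell$ be the expectation of $\sum|u_j-u_i|^2$, the sum being over consecutive retained indices $i<j$. Then
\[
\|\{u_1,\dots,u_n\}\|_*\lesssim\max_i|u_i|+\sum_{1\le\ell\le\log_2N}\mc E_\ell^{1/2}.
\]
\end{lem}

\begin{proof}
If $0<j-i\le2^\ell$, then $i$ and $j$ are consecutive retained indices with probability at least $4^{-\ell-1}$. Hence
\begin{equation}\label{eq:pairs}
4^{-\ell}\sum_{0<j-i\le2^\ell}|u_j-u_i|^2\le4\mc E_\ell .
\end{equation}
The indices are covered by two blocks of $2^L$ consecutive indices, where $2^L\le n<2^{L+1}$. By \eqref{eq:star2} it suffices to treat one of them. Split it dyadically. Let $D_\ell$ be the set of differences between the mean of $u$ on a half of a subblock of length $2^\ell$ and the mean on that subblock. Each $u_i$ belongs to $\bar u+D_1+\dots+D_L$, where $\bar u$ is the mean on the whole block. Convexity and \eqref{eq:pairs} give $\sum_{v\in D_\ell}|v|^2\lesssim\mc E_\ell$. We conclude by \eqref{eq:star1} and \eqref{eq:star2}.
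\end{proof}

\subsection{The Riesz projection}

For $N\ge K\ge2$ let $X$ be the space $(\C^K)^N$ with the norm $\|(u_n)\|_X=\|\{u_1,\dots,u_N\}\|_*$.

\begin{prop}\label{prop:Riesz}
For $1<p<\infty$ the norm of $S_0$ on $L^p(\R;X)$ is $O((\log N)^6)$.
\end{prop}

Let $\E_k$ be the conditional expectations for the dyadic filtration of a finite cube $\{\pm1\}^d$, and let $T=\sum_{k\ge1}\pm(\E_k-\E_{k-1})$ with arbitrary signs. The UMD constant $\beta_p(X)$ is the supremum of the norms of such $T$ on $L^p(X)$. It satisfies $\beta_p(X)=\beta_{p'}(X^*)$, and the norm of the Hilbert transform on $L^p(\R;X)$ is $O(\beta_p(X)^2)$; see \cite[Chapters 4 and 5]{HNVW}. We also use two inequalities for functions with values in the Schatten class $S^s$, $s\ge2$. With an absolute constant $C$,
\begin{align}
\|TV\|_{L^s(S^s)}&\le Cs\,\|V\|_{L^s(S^s)},\label{eq:Ran}\\
\Big\|\sum_k\E_kY_k\Big\|_{L^s(S^s)}&\le Cs^2\Big\|\sum_kY_k\Big\|_{L^s(S^s)}\qquad(Y_k\ge0).\label{eq:Junge}
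\end{align}
The first is due to Randrianantoanina \cite{Ran}. The second is Junge's dual Doob inequality \cite{Jun}; see also \cite{JX} for the constants.

\begin{proof}[Proof of Proposition \ref{prop:Riesz}]
It suffices to show that $\beta_q(X^*)\lesssim s^3$ for $1<q<\infty$, where $s=2+\log N$.

\emph{The dual ball.} Let $\mc B$ be the set of $v=(v_n)$ for which there are numbers $a_n$ and matrices $A_n$ with
\begin{equation}\label{eq:ball}
\begin{pmatrix}a_n&v_n^*\\v_n&A_n\end{pmatrix}\ge0,\qquad\sum_na_n\le1,\qquad\sum_nA_n\le\Id .
\end{equation}
The first condition means that $a_n\ge0$, $A_n\ge0$, and $v_nv_n^*\le a_nA_n$. The set $\mc B$ is compact, convex, and balanced, and
\[
\sup_{v\in\mc B}\Big|\sum_n\langle u_n,v_n\rangle\Big|=\|u\|_X .
\]
One inequality is Cauchy--Schwarz. For the other take $v_n=A_nu_n/\rho$ and $a_n=\langle A_nu_n,u_n\rangle/\rho^2$, where $\rho^2=\sum_n\langle A_nu_n,u_n\rangle$. Thus $\mc B$ is the unit ball of $X^*$.

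We identify $v$ with the matrix whose columns are the $v_n$. If at most $k$ columns are nonzero, then choosing $A_n=v_nv_n^*/\|v\|_{\mathrm{op}}^2$ shows that
\begin{equation}\label{eq:columns}
\|v\|_{X^*}\le\sqrt k\,\|v\|_{\mathrm{op}}.
\end{equation}

\emph{Bounded martingales.} We claim that
\begin{equation}\label{eq:bounded}
\E\|Tv\|_{X^*}\lesssim s^3\qquad\text{for every }v\colon\{\pm1\}^d\to\mc B.
\end{equation}
Choose functions $a_n,A_n$ as in \eqref{eq:ball}. For $0\le j\le J:=\lceil\log_2N\rceil$ let $\tau_{n,j}$ be the first $k\ge0$ with $\E_ka_n>2^j/N$, or $\infty$ if there is none. Put $\tau_{n,-1}=0$ and let $\E_\infty$ be the identity. Since $\tau_{n,J}=\infty$, we have $Tv=\sum_{j=0}^JTv^j$, where
\[
v^j_n:=\E_{\tau_{n,j}}v_n-\E_{\tau_{n,j-1}}v_n .
\]
If $\tau_{n,j}=0$ then $v_n^j=0$. Otherwise $\E_ka_n\le2^{j+1}/N$ for all $k\le\tau_{n,j}$, because a nonnegative dyadic martingale at most doubles in one step. Conditional expectations preserve the first condition in \eqref{eq:ball}, so
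\[
v^j(v^j)^*=\sum_nv_n^j(v_n^j)^*\le\frac{2^{j+2}}N\sum_n\big(\E_{\tau_{n,j}}A_n+\E_{\tau_{n,j-1}}A_n\big).
\]
For any stopping times $\tau_n$ we have $\sum_n\E_{\tau_n}A_n=\sum_k\E_kY_k$, where $Y_k=\sum_n\1_{\{\tau_n=k\}}A_n$ and $\sum_kY_k\le\Id$. Since $K^{1/s}\lesssim1$, the bound \eqref{eq:Junge} with exponent $s$ and then \eqref{eq:Ran} with exponent $2s$ give
\[
\big(\E\|Tv^j\|_{\mathrm{op}}^2\big)^{1/2}\le\|Tv^j\|_{L^{2s}(S^{2s})}\lesssim s^2(2^j/N)^{1/2}.
\]
The $n$-th column of $Tv^j$ vanishes where $\tau_{n,j-1}=\infty$. By Doob's weak type inequality and $\sum a_n\le1$, the expected number of the remaining columns is at most $2^{1-j}N$. Hence \eqref{eq:columns} and Cauchy--Schwarz give $\E\|Tv^j\|_{X^*}\lesssim s^2$. Summing over $j$ proves \eqref{eq:bounded}.

\emph{Extrapolation.} We follow Burkholder \cite{Bur}. Let $(v_k)$ now be any $X^*$-valued dyadic martingale starting at $0$. Let $d_k$ be its differences and $(w_k)$ its transform, and denote their maximal functions by $v^\star$ and $w^\star$. Fix $t>0$ and $0<\delta\le1/4$.

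Let $\mu$ and $\nu$ be the first times at which $\|w_k\|$ exceeds $t$ and $2t$. Let $\sigma$ be the first $k$ with $\|v_k\|>\delta t$ or $\|d_{k+1}\|>2\delta t$. This is a stopping time, since $\|d_{k+1}\|$ is known at time $k$. The sum of the $d_k$ over $\mu<k\le\min(\nu,\sigma)$ is bounded by $4\delta t$. Its transform has norm at least $t/2$ on $\{w^\star>2t,\ v^\star\le\delta t\}$. Applying \eqref{eq:bounded} conditionally at time $\mu$ yields
\[
\PP(w^\star>2t,\ v^\star\le\delta t)\lesssim s^3\delta\,\PP(w^\star>t).
\]
Take $\delta$ to be a small multiple of $s^{-3}$ and integrate in $t$. With Doob's inequality this gives $\beta_q(X^*)\lesssim s^3$.
\end{proof}

\section{Selection of frequencies}\label{sec:select}

In this section and the next we fix a bounded measurable set $F$ and a function $g\colon\R\to\C^K$ with $|g|\le\1_F$. We choose the versions $S_\lambda g(x)=S_0g(x)+\int_0^\lambda\FT g(\xi)e(x\xi)\dd\xi$, which are continuous in $\lambda\in\R$. For an interval $\sigma$ put
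\[
\osc_x(\sigma):=\sup_{\lambda,\lambda'\in\sigma}|S_\lambda g(x)-S_{\lambda'}g(x)|.
\]
Fix parameters $0<\epsilon\le1\le\Lambda$ and $\lambda_0>0$, and a power of two $B\ge2$. Write $\mc V=\mc V^3g$ and
\[
G:=\{M(\mc V^4)\le\Lambda^4\}.
\]
By \eqref{eq:OSTTW},
\begin{equation}\label{eq:G}
\|\mc V\|_3^3\lesssim|F|,\qquad|\R\setminus G|\lesssim\Lambda^{-4}|F|.
\end{equation}

The first lemma is a greedy covering argument, of the kind used in \cite{LT} and \cite[Section 4]{Ura}. We apply it to the jumps of the partial Fourier integrals.

\begin{lem}[Covering the jumps]\label{lem:cover}
There is a finite set $\mc P$ of dyadic rectangles $P=I_P\times\kappa_P$ of area $B^4$ with the following properties.
\begin{enumerate}
\item Every $I_P$ meets $G$, and $\sum_P|I_P|\lesssim\Lambda\epsilon^{-4}B^4|F|$.
\item Let $x\in G$ and $|\lambda|\le\lambda_0$. Then either $|S_\lambda g(x)-S_0g(x)|\le\epsilon$, or there is $P\in\mc P$ with $x\in I_P$ such that $|S_\lambda g(x)-S_\xi g(x)|\le\epsilon$ for all $\xi\in\kappa_P$.
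\end{enumerate}
\end{lem}

\begin{proof}
A \emph{jump} is a pair $(x_0,\omega)$ with $x_0\in G$, $\omega=[\alpha,\beta]\subset[-\lambda_0,\lambda_0]$, and $|S_\beta g(x_0)-S_\alpha g(x_0)|\ge\epsilon$. Its rectangle is $I\times\omega$, where $I\ni x_0$ is the dyadic interval with $8B^4\le|I||\omega|<16B^4$. Since $\epsilon\le|\omega||F|$ and $|\omega|\le2\lambda_0$, only finitely many lengths $|I|$ occur.

The function $u=e(-\alpha\,\cdot)(S_\beta g-S_\alpha g)$ has spectrum in $[0,|\omega|]$ and satisfies $|u|\le\mc V$. Writing it as a convolution with a Schwartz function at scale $1/|\omega|$ we get
\[
|u'(x)|\lesssim|\omega|\,M\mc V(x_0)\le\Lambda|\omega|\qquad\text{for }|x-x_0|\le1/|\omega|.
\]
Hence $|u|\ge\epsilon/2$ on a subset of $I$ of measure $\gtrsim\epsilon\Lambda^{-1}B^{-4}|I|$. If the rectangles of a family of jumps are pairwise disjoint, a point $x$ lies in at most $(2\mc V(x)/\epsilon)^3$ of these subsets. By \eqref{eq:G}, every such family satisfies
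\begin{equation}\label{eq:count}
\sum|I|\lesssim\Lambda\epsilon^{-4}B^4|F|.
\end{equation}

Select jumps one after another. At each step take, among the jumps whose rectangle is disjoint from those already selected, one with $|I|$ maximal. By \eqref{eq:count} the process stops. For each selected $I'\times\omega'$ put into $\mc P$ all dyadic rectangles $I'\times\kappa$ of area $B^4$ with $\kappa\subset3\omega'$. There are at most $48$ of them, so (1) holds.

Let $x$ and $\lambda$ be as in (2), and suppose that the first alternative fails. Let $\lambda'\in[-\lambda_0,\lambda_0]$ be a nearest point to $\lambda$ with $|S_{\lambda'}g(x)-S_\lambda g(x)|\ge\epsilon$. Let $\omega$ be the interval between $\lambda$ and $\lambda'$. Then $(x,\omega)$ is a jump, and $|S_\lambda g(x)-S_\xi g(x)|\le\epsilon$ for $\xi\in\omega$.

Its rectangle $I\times\omega$ meets a selected $I'\times\omega'$ with $I'\supset I$. We have $|\omega'|\le2|\omega|$, so the interval $\omega\cap3\omega'$ has length at least $|\omega'|/2\ge4B^4/|I'|$. It therefore contains a dyadic interval of length $B^4/|I'|$, which proves (2).
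\end{proof}

The large area $B^4$ leaves room to choose in each $\kappa_P$ a band where $g$ is small. Divide $\kappa_P$ into $B^3$ dyadic intervals $\sigma$ of length $B/|I_P|$. Let $\sigma_P$ be one that attains
\[
\eta_P^3:=\min_\sigma\frac1{|I_P|}\int_{3I_P}\osc_x(\sigma)^3\dd x,
\]
and let $\xi_P$ be its center. All errors in Section \ref{sec:model} will be controlled by
\begin{equation}\label{eq:Err}
\Err:=\sum_{P\in\mc P}\Err_P,\qquad\Err_P:=\int_{3I_P}\osc_x(\sigma_P)^2\dd x+B^{-5}\Lambda^2|I_P|.
\end{equation}
This quantity decays in $B$, although the bound on $\sum|I_P|$ grows like $B^4$.

\begin{lem}[Size of the error]\label{lem:Err}
One has $\Err\lesssim\Lambda^3\epsilon^{-4}B^{-2/3}|F|$.
\end{lem}

\begin{proof}
We first show that for every $\eta>0$
\begin{equation}\label{eq:weak}
\sum_{P:\ \eta_P>\eta}|I_P|\lesssim B^{-3}\eta^{-3}|F|.
\end{equation}
Call a dyadic rectangle $J\times\sigma$ of area $B$ \emph{heavy} if $\int_J\osc_x(\sigma)^3\dd x>\eta^3|J|/3$. Order the heavy rectangles by setting $J\times\sigma\le J'\times\sigma'$ if $J\subset J'$ and $\sigma'\subset\sigma$. Their lengths $|J|$ are bounded, so each lies below a maximal one. The maximal ones are pairwise disjoint. Let $\mc L_x$ be the set of frequency intervals of the maximal heavy rectangles with $x\in J$. These intervals are disjoint, so
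\begin{equation}\label{eq:leaves}
\int\#\mc L_x\dd x\le3\eta^{-3}\int\sum_{\sigma\in\mc L_x}\osc_x(\sigma)^3\dd x\le3\eta^{-3}\|\mc V\|_3^3 .
\end{equation}
Call a dyadic interval a \emph{fork at $x$} if each of its halves contains a member of $\mc L_x$. There are at most $\#\mc L_x$ forks at $x$.

Suppose that $\eta_P>\eta$. For one of the three dyadic intervals $J\subset3I_P$ of length $|I_P|$, at least $B^3/3$ of the rectangles $J\times\sigma$ with $\sigma\subset\kappa_P$ are heavy. If $x\in J$, each of these $\sigma$ contains a member of $\mc L_x$.

Group the intervals $\sigma\subset\kappa_P$ into $B^3/4$ dyadic blocks of four. A block with $t$ heavy members contains at least $t-1$ forks of length $2|\sigma|$ or $4|\sigma|$. Thus, for every $x\in J$, the interval $\kappa_P$ contains at least $B^3/12$ forks of these two lengths. A point $x$ and a fork at $x$ arise in this way from at most six rectangles $P$. Therefore
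\[
\frac{B^3}{12}\sum_{P:\ \eta_P>\eta}|I_P|\le6\int\#\mc L_x\dd x ,
\]
and \eqref{eq:weak} follows from \eqref{eq:leaves} and \eqref{eq:G}.

Combining \eqref{eq:weak} with Lemma \ref{lem:cover}(1) we obtain
\[
\sum_P\eta_P^2|I_P|\lesssim|F|\int_0^\infty\min\big(\Lambda\epsilon^{-4}B^4,\ B^{-3}\eta^{-3}\big)\,\eta\dd\eta\lesssim(\Lambda\epsilon^{-4})^{1/3}B^{-2/3}|F|.
\]
By H\"older's inequality this bounds the first terms in \eqref{eq:Err}. The second terms add up to $O(\Lambda^3\epsilon^{-4}B^{-1}|F|)$.
\end{proof}

\section{The model operator}\label{sec:model}

For an integer $N\ge K$ define
\[
\mc M(x):=\big\|\{S_{\xi_P}g(x):P\in\mc P,\ x\in I_P\}\big\|_*,\qquad\Omega:=\Big\{\sum_{P\in\mc P}\1_{7I_P}\le N\Big\}.
\]
We enumerate $\mc P$ so that $|I_P|$ is nonincreasing. Let $\chi_I$ be translates and dilates of one smooth function, with $\1_I\le\chi_I\le\1_{3I}$.

\subsection{The bound in $L^2$}

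\begin{prop}\label{prop:L2}
One has $\|\mc M\|_{L^2(\Omega)}\lesssim\log N\,\big(\|g\|_2+\Err^{1/2}\big)$.
\end{prop}

For a finite set $\Xi=\{\xi_1<\dots<\xi_n\}$, with $\xi_0=-\infty$ and $\xi_{n+1}=+\infty$, put
\[
Q(x,\Xi):=\sum_{j=0}^n|S_{\xi_{j+1}}g(x)-S_{\xi_j}g(x)|^2 .
\]
If $\Xi$ does not depend on $x$, the integral of $Q$ is $\|g\|_2^2$. This remains almost true if the frequencies $\xi_P$ are switched on and off gradually.

Given $x$, declare each interval $I\in\{I_P:P\in\mc P\}$ to be \emph{on} with probability $\chi_I(x)$, independently of the others. For $\mc Z\subset\mc P$ let $Q_{\mc Z}(x)$ be the expectation of $Q\big(x,\{\xi_P:P\in\mc Z,\ I_P\text{ is on}\}\big)$.

\begin{lem}[Bessel inequality]\label{lem:Bessel}
For every $\mc Z\subset\mc P$ one has $\int Q_{\mc Z}\le\|g\|_2^2+C\,\Err$.
\end{lem}

\begin{proof}
Insert the frequencies in the order of the enumeration. Inserting $\xi$ between the neighbours $\alpha\le\xi\le\beta$ changes $Q$ by $-2\operatorname{Re}\langle u,v\rangle$, where
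\[
u=S_\xi g-S_\alpha g,\qquad v=S_\beta g-S_\xi g .
\]
Fix $P\in\mc Z$ and write $I=I_P$, $\xi=\xi_P$. Let $s$ range over the on/off states of all the intervals $I'$ with $|I'|\ge|I|$ in which $I$ is on. The state $s$ determines $\alpha$ and $\beta$, and hence functions $u_s,v_s$. Let $\pi_s(x)$ be its probability. It suffices to prove that
\begin{equation}\label{eq:cross}
\sum_s\Big|\int\pi_s\,\langle u_s,v_s\rangle\dd x\Big|\lesssim\Err_P .
\end{equation}

Each $\pi_s$ is a product of factors $\chi_{I'}$ and $1-\chi_{I'}$, and $\sum_s\pi_s=\chi_I$. Apply Leibniz's rule and sum over $s$. The undifferentiated factors sum to at most one, so
\begin{equation}\label{eq:pi}
\sum_s|\pi_s^{(5)}(x)|\lesssim\1_{3I}(x)\Big(\sum_{|I'|\ge|I|,\ x\in3I'}|I'|^{-1}\Big)^5\lesssim|I|^{-5}\1_{3I}(x).
\end{equation}

Put $\delta=|\sigma_P|/2=B/(2|I|)$. Let $u_s^0$ and $v_s^0$ be the parts of $u_s$ and $v_s$ with spectrum in $\sigma_P$. Both are bounded by $\osc_x(\sigma_P)$, so their inner product contributes at most $\int_{3I}\osc_x(\sigma_P)^2\dd x$ to \eqref{eq:cross}.

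The remainder $h_s=\langle u_s,v_s\rangle-\langle u^0_s,v^0_s\rangle$ has no spectrum in $(-\delta,\delta)$ and satisfies $|h_s|\le2\mc V^2$. Let $\Gamma$ have a smooth Fourier transform that equals $(2\pi i\zeta)^{-5}$ for $|\zeta|\ge1$. Then $\Gamma$ is bounded and rapidly decreasing. With $\Gamma_\delta=\delta\Gamma(\delta\,\cdot)$ we have $h_s=\delta^{-5}(h_s*\Gamma_\delta)^{(5)}$. Five integrations by parts and \eqref{eq:pi} give
\[
\sum_s\Big|\int\pi_sh_s\Big|\lesssim B^{-5}\int_{3I}M(\mc V^2)\lesssim B^{-5}\Lambda^2|I|.
\]
For the last step split $\mc V^2$ into its parts inside and outside $9I$. Apply the $L^2$ bound for $M$ to the first part, and use for both that $I$ meets $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Let $\mc Z_\ell$ contain each $P\in\mc P$ independently with probability $2^{-\ell}$. Fix $x\in\Omega$. Almost surely at most $N$ rectangles have $I_P$ on, and they include all those with $x\in I_P$. Sort these rectangles by $\xi_P$ and apply Lemma \ref{lem:RM} to the vectors $S_{\xi_P}g(x)$. Averaging over the on/off states with Jensen's inequality, we get
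\[
\mc M(x)\lesssim\sup_\lambda|S_\lambda g(x)|+\sum_{1\le\ell\le\log_2N}\big(\E\,Q_{\mc Z_\ell}(x)\big)^{1/2}.
\]
Now use \eqref{eq:OSTTW} and Lemma \ref{lem:Bessel}.
\end{proof}

\subsection{The bound below $L^2$}

\begin{prop}\label{prop:Lp}
Let $1<p<2$. On $\Omega$ one has $\mc M\le h_1+h_2$, where
\[
\|h_1\|_p\lesssim(\log N)^6\|g\|_p,\qquad\|h_2\|_2^2\lesssim\Err .
\]
\end{prop}

\begin{proof}
We first show that the commutator $r_P:=\chi_{I_P}S_{\xi_P}g-S_{\xi_P}(\chi_{I_P}g)$ satisfies
\begin{equation}\label{eq:comm}
\|r_P\|_2^2\lesssim\Err_P .
\end{equation}
Write $I=I_P$, $\xi=\xi_P$, and $\delta=|\sigma_P|/2$. Split $g=g_-+g_0+g_+$ according to whether the frequency lies below, in, or above $\sigma_P$. The contribution of $g_0$ to $\|r_P\|_2$ is at most
\[
\|\chi_IS_\xi g_0\|_2+\|\chi_Ig_0\|_2\le2\Big(\int_{3I}\osc_x(\sigma_P)^2\dd x\Big)^{1/2}.
\]
Use a smooth frequency cutoff to write $\chi_I=\chi^\flat+\chi^\sharp$, where $\chi^\flat$ has spectrum in $(-\delta,\delta)$ and
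\[
|\chi^\sharp(x)|\lesssim B^{-5}\big(1+\dist(x,I)/|I|\big)^{-1}.
\]
The commutator of $\chi^\flat$ with $S_\xi$ annihilates $g_\pm$. Also $|S_\xi g_\pm|\le|g_\pm|\le\mc V$. Since $I$ meets $G$, the contribution of $g_\pm$ is at most $2\|\chi^\sharp\mc V\|_2\lesssim B^{-5}\Lambda|I|^{1/2}$. This proves \eqref{eq:comm}.

Colour the rectangles in the order of the enumeration. Give $P$ the least positive integer not used by an earlier $P'$ with $3I_{P'}\cap3I_P\ne\emptyset$. For each such $P'$ we have $I_P\subset7I_{P'}$. Thus if the colour of $P$ exceeds $N$, then $I_P$ does not meet $\Omega$. For $n\le N$ let $\mc P_n$ be the set of rectangles of colour $n$, and for signs $\varsigma_P$ put
\[
b_n(x):=\sum_{P\in\mc P_n}\varsigma_Pe(-\xi_Px)\chi_{I_P}(x),\qquad
R_n(x):=\sum_{P\in\mc P_n}\varsigma_Pe(-\xi_Px)r_P(x).
\]
Then $|b_n|\le1$ and
\[
\sum_{P\in\mc P_n}\varsigma_Pe(-\xi_Px)\chi_{I_P}(x)S_{\xi_P}g(x)=S_0(b_ng)(x)+R_n(x).
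\]
If $P\in\mc P_n$ and $x\in I_P$, the left hand side is a unimodular multiple of $S_{\xi_P}g(x)$. Hence $\mc M\le h_1+h_2$ on $\Omega$, with
\[
h_1:=\big\|\big(S_0(b_ng)\big)_{n\le N}\big\|_X,\qquad h_2:=\Big(\sum_n|R_n|^2\Big)^{1/2}.
\]
Since $\|(b_ng)_n\|_X\le|g|$ pointwise, Proposition \ref{prop:Riesz} bounds $h_1$. The average of $\|h_2\|_2^2$ over all choices of signs is at most $\sum_P\|r_P\|_2^2$. By \eqref{eq:comm}, some choice gives the bound for $h_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:matrix}}\label{sec:matrix}

Fix $1<p\le2$ and put $a=(p-1)/2$. Let $\gamma=1$ if $p=2$ and $\gamma=6$ otherwise.

\begin{prop}\label{prop:flat}
If $F$ is bounded, $|g|\le\1_F$, and $R\ge K$, then
\[
\|\mc Tg\|_p\lesssim(\log R)^\gamma\big(\|g\|_p+R^{-1}|F|^{1/p}\big).
\]
\end{prop}

\begin{proof}
By monotone convergence we may restrict $\lambda$ to $[-\lambda_0,\lambda_0]$ in the definition of $\mc T$. We apply the two previous sections with $\epsilon=R^{-3/a}$ and $\Lambda=R^2$. We let $B$, and then $N$, be the least powers of two with
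\[
B^{2/3}\ge R^2\Lambda^3\epsilon^{-6},\qquad N\ge R^6\Lambda\epsilon^{-4}B^4 .
\]
Then $\log N\lesssim\log R$. By \eqref{eq:G} and Lemmata \ref{lem:cover} and \ref{lem:Err},
\[
|\R\setminus(G\cap\Omega)|\lesssim R^{-6}|F|,\qquad\Err\lesssim\epsilon^2R^{-2}|F|.
\]
Let $U=G\cap\Omega\cap\{\mc Tg>2\epsilon\sqrt K\}$. Using \eqref{eq:crude} with the exponents $2p$ and $p-a$ we get
\[
\int_{\R\setminus U}(\mc Tg)^p\lesssim(R^{-3}+\epsilon^a)K^{p/2}|F|\lesssim R^{-p}|F|.
\]
With the exponent $2$ we get $|U|\lesssim\epsilon^{-2}|F|$.

On $G$, Lemma \ref{lem:cover}(2), \eqref{eq:star1}, and \eqref{eq:star2} give $\mc Tg\le\epsilon\sqrt K+|S_0g|+\mc M$. Thus $\mc Tg\le2|S_0g|+2\mc M$ on $U$. If $p=2$ we conclude by Proposition \ref{prop:L2}. If $p<2$ we conclude by Proposition \ref{prop:Lp}, since
\[
\|h_2\|_{L^p(U)}\lesssim|U|^{\frac1p-\frac12}\Err^{1/2}\lesssim R^{-1}|F|^{1/p}.\qedhere
\]
\end{proof}

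By \eqref{eq:crude} and density it suffices to prove Theorem \ref{thm:matrix} for simple functions $g$ with bounded support. Put $R=K^{3/a}$ and
\[
g_j:=g\1_{\{R^j\le|g|<R^{j+1}\}},\qquad
u_{j,l}:=\mc Tg_j\,\1_{\{R^{j+l}\le\mc Tg_j<R^{j+l+1}\}}.
\]
Then $\mc Tg\le\sum_{l}\sum_ju_{j,l}$. For fixed $l$ we have $\sum_ju_{j,l}\le3\max_ju_{j,l}$, so
\begin{equation}\label{eq:heights}
\|\mc Tg\|_p\le3\sum_{l\in\Z}\Big(\sum_j\|u_{j,l}\|_p^p\Big)^{1/p}.
\end{equation}
For $|l|\le1$, Proposition \ref{prop:flat} applied to $R^{-j-1}g_j$ gives $\|u_{j,l}\|_p\lesssim(\log K)^\gamma\|g_j\|_p$. For $|l|\ge2$ we use \eqref{eq:crude} with the exponent $p+a$ if $l>0$ and $p-a$ if $l<0$. This gives
\[
\|u_{j,l}\|_p^p\lesssim K^{3/2}R^{-a(|l|-1)}\|g_j\|_p^p\lesssim2^{-|l|}\|g_j\|_p^p .
\]
Since $\sum_j\|g_j\|_p^p=\|g\|_p^p$, the theorem follows from \eqref{eq:heights}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

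\subsection{The upper bounds}

Let $\mathbf e(x)=(e(-\theta x))_{\theta\in\Theta}\in\C^K$. The large sieve inequality on unit intervals shows that for every Schwartz function $\psi$, uniformly in $z\in\R$,
\begin{equation}\label{eq:sieve}
\int|\langle u,\mathbf e(x)\rangle|^2\,|\psi(x-z)|\dd x\lesssim|u|^2\qquad(u\in\C^K).
\end{equation}
Let $f$ be a Schwartz function. Choose a Schwartz function $\varphi$ such that $\FT\varphi$ is supported in $[-1,1]$ and equals $1$ on $[-3c,3c]$. Define $g=(g_\theta)_{\theta\in\Theta}$ by $g_\theta=(e(-\theta\,\cdot)f)*\varphi$. The dual form of \eqref{eq:sieve} gives $|g|^2\lesssim|f|^2*|\varphi|$, and trivially $|g|\le\sqrt K\,|f|*|\varphi|$. By interpolation,
\begin{equation}\label{eq:g}
\|g\|_p\lesssim K^{\max(0,\frac1p-\frac12)}\|f\|_p .
\end{equation}

We have $m(\xi-\lambda)=\int_0^{2c}\1_{(\lambda-t,\lambda)}(\xi)\phi'(-t)\dd t$, and therefore
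\[
\mc C_\Theta f(x)\lesssim\sup_\lambda|\langle S_\lambda g(x),\mathbf e(x)\rangle|.
\]
As in \cite{Bou}, we separate the slow and the fast variable. If $\psi$ is a Schwartz function with $\FT\psi=1$ on $[-1,1]$, then $S_\lambda g=\psi*S_\lambda g$. Jensen's inequality gives
\begin{equation}\label{eq:freeze}
\|\mc C_\Theta f\|_p^p\lesssim\int\|\Phi_z\|_{L^p(\mu_z)}^p\dd z,
\end{equation}
where $\Phi_z(x)=\sup_\lambda|\langle S_\lambda g(z),\mathbf e(x)\rangle|$ and $\mathrm d\mu_z=|\psi(x-z)|\dd x$.

Let $p\le2$. For finitely many values $\lambda_j$, partition $\R$ into sets $E_j$ on which the maximum of $|\langle S_{\lambda_j}g(z),\mathbf e(x)\rangle|$ is attained at $\lambda_j$. By \eqref{eq:sieve} the matrices $A_j=\int_{E_j}\mathbf e\,\mathbf e^*\dd\mu_z$ satisfy $\sum_jA_j\le C\,\Id$. Hence
\[
\|\Phi_z\|_{L^p(\mu_z)}\lesssim\|\Phi_z\|_{L^2(\mu_z)}\lesssim\mc Tg(z).
\]
Theorem \ref{thm:matrix}, \eqref{eq:g}, and \eqref{eq:freeze} give the upper bounds in \eqref{eq:main2} and \eqref{eq:mainsmall}.

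Let $p>2$. Fix $2<r<p$ and put $V=\mc V^rg(z)$. For $j\ge0$, a maximal $2^{-j}V$-separated subset of $\{S_\lambda g(z)\}$ has at most $2^{jr}+1$ points. Consequently every $S_\lambda g(z)$ is a sum $\sum_{j\ge0}u_j$, where $u_j$ belongs to a set of $O(2^{jr})$ vectors of length $O(2^{-j}V)$ that does not depend on $\lambda$. From \eqref{eq:sieve} and $|\mathbf e|=\sqrt K$ we get $\|\langle u,\mathbf e\rangle\|_{L^p(\mu_z)}\lesssim K^{\frac12-\frac1p}|u|$. Thus
\[
\|\Phi_z\|_{L^p(\mu_z)}\lesssim K^{\frac12-\frac1p}\sum_{j\ge0}2^{jr/p-j}\,V\lesssim K^{\frac12-\frac1p}\,\mc V^rg(z).
\]
Together with \eqref{eq:OSTTW}, \eqref{eq:g}, and \eqref{eq:freeze} this gives the upper bound in \eqref{eq:mainlarge}.

\subsection{The lower bounds}

We may assume that $K$ is large. Small shifts of the frequencies produce arbitrary rearrangements of the trigonometric system. The idea of testing multi-frequency maximal operators on such rearrangements comes from \cite{BKO}.

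\begin{lem}[Rearranged polynomials]\label{lem:transfer}
Let $\Gamma\subset\Z^2$ have at most $K$ elements, and let $\nu\colon\Gamma\to\{1,\dots,n\}$ with $n\le cK/2$. Then every trigonometric polynomial $W$ on $\T^2$ satisfies
\[
\Big\|\max_{1\le t\le n}\Big|\sum_{k\in\Gamma,\ \nu(k)\le t}\FT W(k)e(k\cdot z)\Big|\Big\|_{L^p(\T^2)}\le\mc N_p(K)\|W\|_{L^p(\T^2)}.
\]
This remains true if $\mc N_p(K)$ is defined using only frequencies whose denominator is a given prime $Q\in[K,2K]$.
\end{lem}

\begin{proof}
Substituting $z=(x,Lx)$ and letting the integer $L$ tend to infinity reduces the claim to its analogue on $\T$, with $\Gamma\subset\Z$. Take the frequencies $\theta_k=2k-\nu(k)/Q$ for $k\in\Gamma$, and add distant ones to make $K$ in all. Let $f(x)=W(2x)w(\delta x)$, where $w\ne0$ is a Schwartz function with compactly supported Fourier transform.

Let $\lambda=(t+\frac12)/Q$ and let $k$ lie in the spectrum of $W$. Near the point $2k$, the multiplier in \eqref{eq:C} equals $1$ if $k\in\Gamma$ and $\nu(k)\le t$, and it vanishes otherwise. So for small $\delta$ the function $\mc C_\Theta f(x)$ is at least $|w(\delta x)|$ times the maximal sum of the lemma at $2x$. Take $L^p$ norms and let $\delta\to0$.
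\end{proof}

\subsubsection*{The case $p>2$}
By Khintchine's inequality there are signs such that $W=\sum_{k=1}^K\pm e(kx)$ satisfies $\|W\|_p\lesssim K^{1/2}$. Let $\Gamma$ be the set of $k$ carrying the more frequent sign, and let $\nu=1$. The sum over $\Gamma$ has modulus $\gtrsim K$ for $|x|\le1/(10K)$, so its $L^p$ norm is $\gtrsim K^{1-1/p}$. This completes the proof of \eqref{eq:mainlarge}.

\subsubsection*{The case $p=2$}
Karagulyan \cite{Kar} used the maximal directional Hilbert transform to show that rearranged trigonometric systems attain the Rademacher--Menshov bound. The following is a version of that example. Let $d$ be the integer part of $\sqrt{cK/2}$ and put
\[
W(x,y)=\sum_{1\le b\le a\le d}\frac1a\,e(ax+by),\qquad\|W\|_2^2\approx\log d .
\]
Let $\nu(a,b)$ be the rank of $b/a$ among the slopes that occur. Suppose that $d^{-1/10}\le y\le1/100$ and $x=-\rho y$ with $\frac12\le\rho\le1$. The partial sum over $b/a\le\rho$ equals
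\[
\frac{e(y)}{e(y)-1}\sum_{a\le d}\frac{e\big((\lfloor\rho a\rfloor-\rho a)y\big)-e(ax)}a .
\]
The first terms add up to a number with real part at least $0.9\log d$. The second terms add up to at most $\log(1/|x|)+O(1)\le0.1\log d+O(1)$ in modulus. So the maximal sum is $\gtrsim y^{-1}\log d$ on this region, and its squared $L^2$ norm is $\gtrsim(\log d)^3$. Lemma \ref{lem:transfer} gives $\mc N_2(K)\gtrsim\log K$, which completes the proof of \eqref{eq:main2}.

\subsubsection*{The case $p<2$}
Choose a prime $q$ with $\sqrt K/2\le q\le\sqrt K$. By a theorem of Granville and Soundararajan \cite{GS}, which refines a result of Paley, for every large prime $q$ there is a nonprincipal character $\chi$ modulo $q$ with
\begin{equation}\label{eq:Paley}
\max_t\Big|\sum_{1\le j\le t}\chi(j)\Big|\gtrsim\sqrt q\,\log\log q .
\end{equation}
Let $\Gamma_0=\{1,\dots,q-1\}\times\{0,\dots,q-1\}$, and define $\nu(a,b)\in\{1,\dots,q\}$ by $b\equiv a\,\nu(a,b)\pmod q$. For coefficients $w$ on $\Gamma_0$ let
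\[
\Psi(w):=\Big\|\max_t\Big|\sum_{\nu(k)\le t}w_k\,e(k\cdot z)\Big|\Big\|_{L^p(\T^2)}.
\]
Take $w_{(a,b)}=\chi(a)$. At a point $z=(u/q,v/q)$ with $u,v\in\Z$ and $q\nmid v$, the sum over $a$ is a Gauss sum, so
\[
\Big|\sum_{\nu(k)\le t}w_k\,e(k\cdot z)\Big|=\sqrt q\,\Big|\sum_{j=1}^t\overline\chi(uv^{-1}+j)\Big|.
\]
Since $\chi$ has mean zero over a period, \eqref{eq:Paley} shows that the maximum over $t$ is $\gtrsim q\log\log q$.

All these partial sums are reproduced by one de la Vall\'ee Poussin kernel of degree $O(q)$ in each variable. Hence the average of their maximum over the grid $q^{-1}\Z^2/\Z^2$ is at most a constant times its integral over $\T^2$. It follows that $\Psi(w)\gtrsim q\log\log q$.

The functional $\Psi$ is a seminorm, and $w$ is a combination, with coefficients $\pm1$ and $\pm i$, of four functions with values in $[0,1]$. By convexity there is a set $\Gamma\subset\Gamma_0$ with $\Psi(\1_\Gamma)\ge\Psi(w)/4$. Apply Lemma \ref{lem:transfer} to this set and to the Dirichlet kernel $W=\sum_{k\in\Gamma_0}e(k\cdot z)$, for which $\|W\|_p\lesssim q^{2-2/p}$. We obtain
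\[
\mc N_p(K)\gtrsim q^{\frac2p-1}\log\log q\approx K^{\frac1p-\frac12}\log\log K .
\]
This completes the proof of \eqref{eq:mainsmall} and of Theorem \ref{thm:main}.\qed

\end{document}
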